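\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^2}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sr}{sr}

\title[Twists and simply connected exotic 4-manifolds]{Nonexistence of twists generating simply connected exotic 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yasui asked whether all smooth structures on a compact 4-manifold can be obtained by regluing one compact codimension zero submanifold $W$, and he gave counterexamples under an upper bound on $b_1(\partial W)$. We show that the complement of a regular fiber in the rational elliptic surface is a simply connected counterexample with no condition on $W$. For simply connected closed 4-manifolds, we replace $b_1(\partial W)$ in his theorem by a smaller number, which measures only the largest Seifert piece of $\partial W$. For instance, logarithmic transforms on a fixed link of tori never generate all smooth structures on the $K3$ surface.
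\end{abstract}

\maketitle

\section{Introduction}

One would like to have a single construction which produces every smooth structure on a given 4-manifold. The cork theorem (\cite{CFHS}, \cite{Ma}) suggests a candidate, since it says that two homeomorphic simply connected closed smooth 4-manifolds differ by cutting out a contractible submanifold and regluing it. Gompf \cite{G} found contractible submanifolds whose regluings give infinitely many smooth structures. In the opposite direction, Tange \cite{Tan} found infinite exotic families which do not arise from the powers of one such regluing, and Yasui \cite{Y} extended this to all gluing maps and to submanifolds whose boundaries have small first Betti number. Ladu \cite{L} obtained negative results for the related question in which the embedding of a cork may vary.

In this paper we remove Yasui's hypothesis for certain simply connected 4-manifolds with boundary, and we weaken it for simply connected closed 4-manifolds.

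\subsection{Nonexistence of twists along arbitrary submanifolds}
We use the terminology of \cite{Y}.

\begin{definition}
A \textit{4-manifold pair} $(Z,W)$ is an oriented smooth 4-manifold $Z$ with a compact codimension zero submanifold $W$. Neither $W$ nor $\partial W$ has to be connected. After adding a collar to $Z$, we assume that $W$ lies in the interior. An oriented 4-manifold is \textit{generated from $Z$ by twisting $W$} if it is orientation preserving diffeomorphic to $(Z-\Int W)\cup_f W$ for some self-diffeomorphism $f$ of $\partial W$. The map $f$ may permute components and reverse orientations, and the result is oriented by $Z-\Int W$. A family is generated if all of its members are.
\end{definition}

Let $\mathcal{S}(X)$ denote the set of oriented diffeomorphism types of smooth 4-manifolds which are orientation preserving homeomorphic to $X$.

\begin{problem}[{\cite[Problem 1.2]{Y}}]\label{prob}
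Given a compact oriented smooth 4-manifold $X$, is there a pair $(X,W)$ which generates $\mathcal{S}(X)$ by twisting?
\end{problem}

The main theorem of \cite{Y} gives, for each $n$, simply connected closed 4-manifolds $X$ for which no $W$ with $b_1(\partial W)<n$ works. That paper also gives simply connected examples with boundary. In both cases $X$ depends on $n$. The proof bounds the genera of all but $b_1(\partial W)$ members of a basis of the second homology, so it gives no information once $b_1(\partial W)\geq b_2(X)$.

Let $E(n)$ be the simply connected elliptic surface with Euler characteristic $12n$ and without multiple fibers, and let $\nu F$ be a tubular neighborhood of a regular fiber. Throughout the paper we put
\[
C=E(1)-\Int \nu F .
\]
This is a simply connected compact 4-manifold with boundary $T^3$. Our main result answers Problem~\ref{prob} negatively for $C$, with no hypothesis on $W$.

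\begin{theorem}\label{thm:main}
Let $X=C\#k\CPb$ with $k\geq 0$. Then, for any 4-manifold pair $(Z,W)$, the set $\mathcal{S}(X)$ cannot be generated from $Z$ by twisting $W$. In fact, there is a sequence $X_1,X_2,\dots$ in $\mathcal{S}(X)$ such that each pair generates $X_s$ for only finitely many $s$.
\end{theorem}

Thus there are infinitely many homeomorphism types of simply connected counterexamples, and for each of them no finite collection of pairs suffices.

\subsection{Nonexistence of twists for closed 4-manifolds}
For closed 4-manifolds we use the following invariant of $\partial W$.

\begin{definition}\label{def:sr}
Let $Y$ be a closed oriented 3-manifold. Consider an irreducible prime summand $P$ of a component of $Y$, and a compact connected Seifert fibered submanifold $S\subset P$ with non-empty boundary whose regular fiber has infinite order in $\pi_1(P)$. The \textit{Seifert rank} $\sr(Y)$ is the largest rank of $H_2(S;\R)\to H_2(P;\R)$ among all such $S\subset P$. It is $0$ if there are none.
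\end{definition}

We have $\sr(Y)\leq b_1(Y)$. While $b_1$ is additive under disjoint unions and connected sums, the Seifert rank of a union or a sum is the maximum of the Seifert ranks.

\begin{theorem}\label{thm:closed}
Let $X=E(n)\#k\CPb$ with $n\geq 2$ and $k\geq 0$. Then, for any 4-manifold pair $(Z,W)$ with $\sr(\partial W)<b_2^+(X)=2n-1$, the set $\mathcal{S}(X)$ cannot be generated from $Z$ by twisting $W$.
\end{theorem}

This contains the main theorem of \cite{Y}, whose proof treats $E(n)$ under the condition $b_1(\partial W)<2n-2$. Here one closed manifold excludes submanifolds with arbitrarily large $b_1(\partial W)$.

\begin{example}
(1) \textit{Logarithmic transforms}. We have $\sr(T^3)=2$, since the classes of tori containing a given essential circle lie in a plane of $H_2(T^3;\R)$. Hence logarithmic transforms on a fixed link of tori, with any number of components, do not generate all smooth structures on the $K3$ surface $E(2)$.\\
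(2) \textit{Atoroidal boundaries}. Hyperbolic 3-manifolds and $S^1\times S^2$ have Seifert rank $0$. Hence the same conclusion holds whenever $\partial W$ is built from these manifolds and from manifolds with $b_1\leq 2$ by connected sums and disjoint unions.
\end{example}

We have not been able to remove the hypothesis on $W$ for a simply connected \textit{closed} 4-manifold. For $E(2)$, Proposition~\ref{prop:K3} reduces this to a question about surfaces of genus three.

As in \cite{Y}, we prove a finiteness property of the manifolds generated by one pair, and we violate it by Fintushel--Stern knot surgeries \cite{FS}. The finiteness property is of a different kind. We show that the directions in which the Seiberg--Witten invariant has a zero of high order lie in a bounded number of subspaces, each carried by an embedded product of a circle and a handlebody (Section~\ref{sec:twists}). In a manifold homeomorphic to $C$, Donaldson's theorem forces these subspaces to have dimension at most two (Section~\ref{sec:estimate}). On the other hand, a collar of $\partial C=T^3$ contains disjoint tori in too many directions to be covered by a bounded number of planes (Section~\ref{sec:examples}).

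\section{Seiberg--Witten functions and orders}\label{sec:SW}

In this section we fix our conventions and recall the facts from gauge theory that we need. Manifolds are smooth and oriented unless they are base spaces of circle bundles. Chains are smooth singular chains with real coefficients. We write $\mathcal{H}_r$ for the orientable 3-dimensional handlebody of genus $r$.

Let $Z$ be a closed connected 4-manifold with $b_2^+>1$. Its \textit{Seiberg--Witten function} is the finite sum
\[
\m(Z,h)=\sum_{\mathfrak{s}} SW_Z(\mathfrak{s})\,e^{\langle c_1(\mathfrak{s}),h\rangle},\qquad h\in H_2(Z;\R),
\]
over the spin$^c$ structures whose moduli spaces have dimension zero. It is defined up to an overall sign.

\begin{definition}
Suppose that $\m(Z,\cdot)\not\equiv 0$, and let $\tau\in H_2(Z;\R)$ be non-zero. The \textit{order} $\ord_Z(\tau)$ is the largest order of vanishing of $\m(Z,\cdot)$ along a hyperplane $\{h\mid \tau\cdot h=c\}$, where $c\in\R$.
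\end{definition}

We use the following standard facts (see \cite{GS}). A basic class $K$ satisfies the adjunction inequality $|\langle K,\Sigma\rangle|+\Sigma\cdot\Sigma\leq 2g(\Sigma)-2$ for every embedded connected surface $\Sigma$ with positive genus and non-negative square. If $Z$ has a basic class, then every embedded sphere of square zero vanishes in $H_2(Z;\R)$. The function of $E(n)\#k\CPb$ is non-zero for $n\geq 2$.

Let $T\subset Z$ be a torus with neighborhood $\nu T=T^2\times D^2$, and let $K\subset S^3$ be a knot with exterior $E_K$. Knot surgery replaces $\nu T$ by $S^1\times E_K$, matching the longitude of $K$ with the meridian of $T$. We denote the result by $Z_K$. The standard degree one map $E_K\to S^1\times D^2$ induces a map $Z_K\to Z$, by which we identify the homology groups and the intersection forms.

\begin{theorem}[\cite{FS}, \cite{MT}, \cite{Tau}]\label{thm:torus}
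Suppose that $[T]\neq 0$ in $H_2(Z;\R)$.
\begin{enumerate}
\item We have $\m(Z_K,h)=\pm\Delta_K(e^{2T\cdot h})\,\m(Z,h)$, where $\Delta_K$ is the symmetrized Alexander polynomial.
\item Let $Z^+=(Z-\Int\nu T)\cup(E(2)-\Int\nu F)$ be a fiber sum. Represent $h$ by a cycle which meets $\nu T$ in a multiple of a meridian disk. Define $h^+\in H_2(Z^+;\R)$ by replacing this disk with a chain in $E(2)-\Int\nu F$ having the same boundary. Then
\[
\m(Z^+,h^+)=\pm\bigl(2\sinh(T\cdot h)\bigr)^2\,\m(Z,h).
\]
\end{enumerate}
\end{theorem}

In this generality both formulas are cases of Taubes's product formula along an essential 3-torus \cite{Tau}. We also need the pairing formula of Kronheimer and Mrowka, in the following form.

\begin{theorem}[{\cite[Sections 3.5--3.8 and 22]{KM}}]\label{thm:pairing}
For each closed connected 3-manifold $Y$ there is an integer $D$ with the following property. For every real 1-cycle $\eta$ in $Y$, there is a real vector space $HM(Y;\eta)$ of dimension at most $D$ such that
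\[
\m(U\cup_Y U',[\xi+\xi'])=\pm\langle\psi(U,\xi),\psi'(U',\xi')\rangle .
\]
Here $U$ and $U'$ are any compact connected 4-manifolds with $b_2^+\geq2$ and $\partial U=Y=-\partial U'$, and $\xi,\xi'$ are 2-chains in them with $\partial\xi=\eta=-\partial\xi'$. The vector $\psi(U,\xi)\in HM(Y;\eta)$ depends only on $(U,\xi)$, and the covector $\psi'(U',\xi')$ depends only on $(U',\xi')$.
\end{theorem}

The space $HM(Y;\eta)$ is the reduced monopole Floer homology with local coefficients $\Gamma_\eta$, that is, the image of the map $j_*$. The bound $D$ does not depend on $\eta$. Indeed, the Floer complexes for all $\eta$ have the same generators, and the chain map $j$ involves only a fixed finite set of them.

\section{Orders and twists}\label{sec:twists}

In this section we prove the following restriction on the manifolds generated by one pair.

\begin{theorem}\label{thm:key}
Let $(Z,W)$ be a 4-manifold pair with $Z$ closed. There are integers $m$ and $M$ with the following property. Suppose that a simply connected 4-manifold $Z'$ with $b_2^+>1$ and $\m(Z',\cdot)\not\equiv0$ is generated from $Z$ by twisting $W$. Then there are subspaces $N_1,\dots,N_m$ of $H_2(Z';\R)$ satisfying the conditions below.
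\begin{enumerate}
\item Each $N_l$ has dimension at most $\sr(\partial W)$. If $r=\dim N_l>0$, then $N_l$ is the image of the second homology of a copy of $S^1\times\mathcal{H}_r$ embedded in the reglued $W$.
\item Every non-zero class $\tau$ with $\ord_{Z'}(\tau)\geq M$ lies in some $N_l$.
\end{enumerate}
\end{theorem}

The proof uses three propositions. The first writes a gluing map as a product of boundedly many maps with simple supports. The second separates their contributions to the Seiberg--Witten function. The third bounds the order of vanishing of the resulting expression.

\subsection{Decomposing gluing maps}
Let $Y$ be a closed 3-manifold. We consider compact connected codimension zero submanifolds $S\subset Y$ with non-empty boundary. We call $S$ a \textit{spherical block} if $H_2(S;\R)$ is spanned by embedded spheres. We call $S$ a \textit{Seifert block} if it lies in a once-punctured irreducible summand and is as in Definition~\ref{def:sr}.

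\begin{proposition}\label{prop:blocks}
There are blocks $S_1,\dots,S_m$ in $Y$, not necessarily disjoint or distinct, and a finite set $\Phi$ of self-diffeomorphisms of $Y$ with the following property. Every self-diffeomorphism of $Y$ is isotopic to a composition $\varphi\, g_1\cdots g_m$, where $\varphi\in\Phi$ and $g_l$ is supported in $\Int S_l$.
\end{proposition}

\begin{proof}
It suffices to treat a subgroup of finite index in the mapping class group. Hence we may assume that $Y$ is connected, and we consider only orientation preserving maps.

We first treat an irreducible manifold $P$. We use only Seifert blocks, all disjoint from one ball. If $P$ is not Haken, then its mapping class group is finite (see \cite{HM}). If $P$ is Haken, then Dehn twists along incompressible tori generate a subgroup of finite index (\cite[Corollary 27.6]{J}, see also \cite{HM}). There are three cases.

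Suppose that $P$ is not Seifert fibered. Every incompressible torus is isotopic into the characteristic submanifold. Its components are disjoint Seifert blocks, and maps supported in different components commute. So these blocks suffice.

Suppose that $P$ is Seifert fibered and not flat. Every incompressible torus is isotopic to a vertical one, which can be moved off a fixed regular fiber. So the exterior of this fiber suffices.

Suppose that $P$ is flat. The mapping class group is $\operatorname{Out}(\pi_1(P))$ by \cite{W}. It is finite unless $P$ is a torus bundle with monodromy $\pm I$ (see \cite[Chapter 8]{H}). For monodromy $-I$, use the Seifert fibration over $S^2(2,2,2,2)$. Since $b_1(P)=1$, every horizontal torus is isotopic to the fiber of the bundle, so the twists along it form a normal subgroup. Hence a neighborhood of this torus and the exterior of a regular Seifert fiber suffice. For $P=T^3$, let $G_i\subset SL_3(\Z)$ be the copy of $SL_2(\Z)$ acting on the two coordinates other than the $i$-th. Its elements can be supported in the exterior of the $i$-th coordinate circle through the origin. Given a matrix in $SL_3(\Z)$, elements of $G_1$ and $G_3$ bring its first column to $(1,0,0)^t$. An element of $G_1$ then makes the lower right $2\times2$ block the identity, and two elementary matrices clear the first row. Thus $SL_3(\Z)=G_1G_3G_1G_3G_2$, and five blocks suffice.

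Now write $Y=P_1\#\cdots\#P_r\#t(S^1\times S^2)$ with $P_i$ irreducible. We take $r\geq1$ by allowing $P_1=S^3$. Form the sum along balls $D_i\subset P_i$ which miss the blocks found above. By \cite{Mc}, the orientation preserving mapping class group of $Y$ is generated by maps supported in one $P_i-\Int D_i$, interchanges of diffeomorphic summands, spins of the summands $S^1\times S^2$, twists along the reducing spheres, and slides. Let $\mathcal{K}$ be the subgroup generated by
\begin{itemize}
\item the slides, the spins, the sphere twists, and the interchanges of summands $S^1\times S^2$;
\item the maps supported in $P_i-\Int D_i$ which are isotopic to the identity in $P_i$.
\end{itemize}
The remaining generators conjugate these maps to maps of the same kinds, so $\mathcal{K}$ is normal. Every mapping class is therefore of the form $\sigma f_1\cdots f_r\kappa$, where $\sigma$ belongs to a finite set of permutations of the summands, $f_i$ is supported in $P_i-\Int D_i$, and $\kappa\in\mathcal{K}$. Modulo $\mathcal{K}$, each $f_i$ decomposes as in the irreducible case.

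It remains to support $\mathcal{K}$ in one block. Choose a handlebody $B_i\subset P_i$ which contains $D_i$ in its interior and carries $\pi_1(P_i)$. Then
\[
B_1\#\cdots\#B_r\#t(S^1\times S^2)\subset Y
\]
is a spherical block, and it supports the spins, sphere twists and interchanges in the list. Each of the other generators of $\mathcal{K}$ is obtained by dragging a ball around a framed loop, and it depends only on the homotopy class of that framed loop. We can homotope the loop off every $P_i-B_i$. So these generators are supported in the block as well.
\end{proof}

\subsection{Separating variables}
Let $Q$ be a compact connected 4-manifold with $b_2^+\geq2$ and boundary components $-Y_1,\dots,-Y_p$. For each $l$, fix a finite dimensional vector space $A_l$ of 1-cycles in $Y_l$. Let $\mathcal{P}$ be the space of 2-chains $\xi$ in $Q$ with $\partial \xi\in\bigoplus_l A_l$, modulo boundaries of 3-chains. It is finite dimensional. Define linear maps $a_l:\mathcal{P}\to A_l$ by $\partial x=-\sum_l a_l(x)$.

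A \textit{filling} of $Y_l$ is a pair $u_l=(U_l,\xi_l)$. Here $U_l$ is a compact connected 4-manifold with $b_2^+\geq2$ and $\partial U_l=Y_l$, and $\xi_l$ is a linear map from $A_l$ to the 2-chains of $U_l$ with $\partial\xi_l(a)=a$. For a tuple $u=(u_1,\dots,u_p)$ of fillings, put
\[
\Psi_u(x)=\m\Bigl(Q\cup U_1\cup\dots\cup U_p,\ \Bigl[x+\sum_l\xi_l(a_l(x))\Bigr]\Bigr)^2,\qquad x\in\mathcal{P}.
\]
This is a finite linear combination of exponentials of linear forms. We take the square in order to avoid a discussion of signs.

\begin{proposition}\label{prop:separate}
There is a finite set $\mathcal{R}$ of tuples of fillings with the following property. For every tuple $u$ and every linear subspace $V\subset\mathcal{P}$, there are real analytic functions $\delta_l\not\equiv0$ and $c_{\rho,l}$ on $a_l(V)$ such that
\[
\Psi_u(x)\prod_{l=1}^p\delta_l(a_l(x))=\sum_{\rho\in\mathcal{R}}\Psi_\rho(x)\prod_{l=1}^p c_{\rho,l}(a_l(x))\qquad\text{for all $x\in V$.}
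\]
\end{proposition}

\begin{proof}
Fix $l$, put $A=a_l(\mathcal{P})$, and choose a linear section $\sigma:A\to\mathcal{P}$ of $a_l$. We form an infinite matrix of analytic functions on $A$. A row is a filling $u_l$ of $Y_l$. A column consists of fillings of the other components and a vector $y\in\ker a_l$. The corresponding entry is the function $a\mapsto\Psi_u(\sigma(a)+y)$.

By Theorem~\ref{thm:pairing} for $Y_l$, the value of this matrix at any $a\in A$ is the entrywise square of a matrix of rank at most $D$. Hence all minors of size greater than $D^2$ vanish. The ring of germs of real analytic functions at $0\in A$ is Noetherian. So, for each $k\leq D^2$, the ideal generated by the germs of all $k\times k$ minors is generated by finitely many of these minors. Let $\mathcal{R}_l$ be the finite set of rows which occur in the chosen minors.

Put $B=a_l(V)$, and let $k$ be the largest size of a minor which does not vanish identically on $B$. The restriction of such a minor to $B$ has a non-zero germ at $0$. So one of the chosen $k\times k$ minors, say $\delta_l$, does not vanish identically on $B$. (If $k=0$, take $\delta_l=1$.) Enlarge this minor by the row $u_l$ and by an arbitrary column. The enlarged determinant vanishes on $B$. Expanding it along the added column gives an identity of rows
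\[
\delta_l\cdot(\text{row }u_l)=\sum_{\rho_l\in\mathcal{R}_l}c_{\rho_l}\cdot(\text{row }\rho_l)\quad\text{on $B$},
\]
where each $c_{\rho_l}$ is either zero or a cofactor, and does not depend on the added column. Applying these identities successively for $l=1,\dots,p$ proves the proposition with $\mathcal{R}=\mathcal{R}_1\times\dots\times\mathcal{R}_p$.
\end{proof}

\subsection{Bounding orders of vanishing}
We use the Ritt--Raudenbush basis theorem (see \cite[Chapter III]{Ko}). It states that the radical differential ideals satisfy the ascending chain condition in any ring of differential polynomials over $\Q$ with finitely many indeterminates and finitely many commuting derivations.

\begin{proposition}\label{prop:order}
For positive integers $b,p,q$, there is an integer $M$ with the following property. Let $\ell$ be a non-zero linear form on $\R^b$. Let $F_{ij}$ $(1\leq i\leq p,\ 1\leq j\leq q)$ be real analytic functions on $\R^b$ such that
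\[
\partial_{v_{ij}}F_{ij}=\kappa_{ij}F_{ij}
\]
for some constants $\kappa_{ij}$ and some vectors $v_{ij}$ with $\ell(v_{ij})=1$. If $G=\sum_i\prod_jF_{ij}$ vanishes to order at least $M$ along a hyperplane $\{\ell=c\}$, then $G\equiv0$.
\end{proposition}

\begin{proof}
Let $R$ be the ring of differential polynomials over $\Q$, with derivations $\partial_1,\dots,\partial_{b-1}$, in indeterminates $\mathsf{f}_{ij}$, $\mathsf{k}_{ij}$ and $\mathsf{v}_{ij}^1,\dots,\mathsf{v}_{ij}^{b-1}$. Consider the operators $L_{ij}=\mathsf{k}_{ij}-\sum_e\mathsf{v}_{ij}^e\partial_e$ on $R$, and put
\[
G_n=\sum_{i=1}^p\ \sum_{n_1+\dots+n_q=n}\frac{n!}{n_1!\cdots n_q!}\prod_{j=1}^qL_{ij}^{n_j}\mathsf{f}_{ij}\in R .
\]
By the basis theorem, there is an $M=M(b,p,q)$ such that the radical differential ideal generated by $G_0,\dots,G_{M-1}$ contains every $G_n$.

Given functions as in the statement, choose affine coordinates $(t,y_1,\dots,y_{b-1})$ with $t=\ell-c$. Write $v_{ij}=(1,v_{ij}^1,\dots,v_{ij}^{b-1})$. Define a homomorphism of differential rings $R\to C^\infty(\R^{b-1})$ by sending $\mathsf{f}_{ij}$ to $F_{ij}|_{t=0}$, and $\mathsf{k}_{ij},\mathsf{v}_{ij}^e$ to the constants $\kappa_{ij},v_{ij}^e$. Since
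\[
\partial_tF_{ij}=\kappa_{ij}F_{ij}-\sum_ev_{ij}^e\,\partial_{y_e}F_{ij},
\]
this homomorphism sends $G_n$ to $\partial_t^nG|_{t=0}$. Its kernel is a radical differential ideal containing $G_0,\dots,G_{M-1}$. Hence $\partial_t^nG|_{t=0}=0$ for all $n$, and $G\equiv0$ by analyticity.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:key}}
Apply Proposition~\ref{prop:blocks} to $Y=\partial W$. Since $\Phi$ is finite, we may fix $\varphi\in\Phi$ and consider only the gluing maps $\varphi\,g_1\cdots g_m$. Let $Z_0$ be the result of twisting by $\varphi$. Take a collar $Y\times[0,2m+2]$ of $\partial W$ in $W\subset Z_0$, and put
\[
U_l=S_l\times[2l,2l+1],\qquad Q_0=Z_0-\bigcup_l\Int U_l .
\]
Then $Z'$ is obtained from $Z_0$ by cutting along each $S_l\times\{2l+1\}$ and regluing by $g_l$. In other words, $Z'=Q_0\cup U_1\cup\dots\cup U_m$, and only the attaching maps depend on $Z'$. In particular $b_2(Z')$ is bounded. Each $\partial U_l$ is the double of $S_l$ and is connected, so $Q_0$ is connected.

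Let $N_l$ be the image of $H_2(U_l;\R)$ in $H_2(Z';\R)$. We call $l$ \textit{active} if $N_l\neq0$.

\smallskip
\textit{Step 1. Condition $(1)$.}
A sphere in $S_l$ has square zero in $Z'$, so it vanishes in $H_2(Z';\R)$. Hence spherical blocks are not active.

Let $S_l$ be a Seifert block. Then $\dim N_l\leq\sr(Y)$ by definition. Removing neighborhoods of the exceptional fibers leaves a circle bundle over a compact surface $F_l$. Let $\pi_l^+\subset\pi_1(F_l)$ be the subgroup of orientation preserving loops. These are also the loops which preserve the orientation of the fiber. The torus over such a loop defines a homomorphism
\[
t:\pi_l^+\to H_2(S_l;\R).
\]
The base of $S_l$ has non-empty boundary, so $H_2(S_l;\R)$ is the first homology of the base with coefficients twisted by the orientation character. Hence the image of $t$ spans $H_2(S_l;\R)$.

Choose $r$ loops in $\pi_l^+$ whose tori give a basis of $N_l$, and represent them by an embedded wedge of circles in the interior of $F_l\times[2l,2l+1]$. A regular neighborhood of the wedge is a copy of $\mathcal{H}_r$. The circle bundle over it is orientable and hence trivial. This proves (1).

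\smallskip
\textit{Step 2. Fiber sums.}
We modify the active pieces so that every cycle in their boundaries bounds. For each Seifert block, fix generators $\gamma_1,\dots,\gamma_e$ of $\pi_l^+$. Fix a link in the interior of $F_l\times[2l,2l+1]$ whose components represent all the elements $\gamma_i$ and $\gamma_i\gamma_j$. Over this link lie disjoint tori of square zero in $U_l$. Fix also parallel copies of these tori in $S_l\times(2l-1,2l)\subset Q_0$. We obtain a finite collection of tori which does not depend on $Z'$.

Let $\mathcal{T}$ be the set of those tori which are non-zero in $H_2(Z';\R)$. It determines the active indices. There are finitely many possibilities for $\mathcal{T}$, so it suffices to find $M$ for each of them. We fix $\mathcal{T}$ from now on.

Suppose that $\mathcal{T}$ is empty. Then no index is active, so $H_2(Q_0;\R)\to H_2(Z';\R)$ is onto, and $b_2^+(Q_0)>0$. Fix finitely many connected surfaces in $Q_0$, with positive genus and positive square, which span $H_2(Q_0;\R)$. The adjunction inequality bounds the values of the basic classes of $Z'$ on these surfaces. So $\m(Z',\cdot)$ is a combination of a bounded number of exponentials. Proposition~\ref{prop:order} then bounds the orders of all classes, and (2) follows.

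We thus assume that $\mathcal{T}$ is not empty. Let $Z^+$ be the fiber sum of $Z'$ with one copy of $E(2)$ along each torus of $\mathcal{T}$. Let $U_l^+$ and $Q_0^+$ be the resulting pieces. We claim that
\[
H_1(U_l^+;\R)=0\quad\text{for active $l$.}
\]
Since $E(2)-\Int\nu F$ is simply connected, this group is the quotient of $H_1(U_l;\R)$ by the first homology of the tori of $\mathcal{T}$ in $U_l$. The torus over some $\gamma_j$ belongs to $\mathcal{T}$. Since $t$ is a homomorphism, so does the torus over $\gamma_i$ or over $\gamma_i\gamma_j$, for each $i$. These loops span $H_1(F_l;\R)$, and each torus contains a fiber. The claim follows.

Join every inactive $U_l$ to one chosen active piece by a fixed arc in $Q_0$ which misses the tori. Let $Q$ be the complement in $Q_0^+$ of neighborhoods of these disjoint arcs. Then $Q$ does not depend on $Z'$, and it has one boundary component $-Y_l$ for each active $l$. The manifold $Q$ and each component of $Z^+-\Int Q$ contain a copy of $E(2)-\Int\nu F$, so they have $b_2^+\geq2$.

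For active $l$, consider the component of $\partial Q_0$ to which $U_l$ is attached. Fix a space $A_l$ of cycles in it which misses the feet of the arcs and maps isomorphically onto its real first homology. Then $A_l$ consists of cycles in $Y_l$. Let $\mathcal{R}$ be the finite set given by Proposition~\ref{prop:separate} for these data.

\smallskip
\textit{Step 3. Cycles.}
For $h\in H_2(Z';\R)$, let $h_l$ be its image in $H_2(U_l,\partial U_l;\R)$. By duality, $h_l=0$ if and only if $h\cdot N_l=0$. For active $l$, let $\alpha_l(h)\in A_l$ be the cycle representing $\partial h_l$.

Choose chains $\xi_l(a)$ in $U_l$ with $\partial\xi_l(a)=a$, depending linearly on $a$ in the image of $\alpha_l$. The intersection form of the product $U_l$ vanishes, so the map $H_2(U_l,\partial U_l;\R)\to H_1(\partial U_l;\R)$ is injective. Hence $\xi_l(\alpha_l(h))$ represents $h_l$. It follows that $h$ is represented by a cycle
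\[
\xi(h)+\sum_{l\ \text{active}}\xi_l(\alpha_l(h)),
\]
where $\xi(h)$ is a chain in $Q_0$ depending linearly on $h$. We may arrange that all these chains miss the arcs, and that they meet $\nu T$ in a multiple of a fixed meridian disk for each $T\in\mathcal{T}$.

Replace the meridian disks as in Theorem~\ref{thm:torus}(2). Then $\xi$ becomes a linear map $x:H_2(Z';\R)\to\mathcal{P}$ with $a_l(x(h))=\alpha_l(h)$. Each $\xi_l$ becomes a family of chains in $U_l^+$, which extends linearly to all of $A_l$ by the claim in Step 2. The components of $Z^+-\Int Q$ thus form a tuple $u$ of fillings. Applying Theorem~\ref{thm:torus}(2) to the tori one at a time, we get
\[
\Psi_u(x(h))=\m(Z',h)^2\prod_{T\in\mathcal{T}}\bigl(2\sinh(T\cdot h)\bigr)^4 .
\]

\smallskip
\textit{Step 4. Condition $(2)$.}
Proposition~\ref{prop:separate}, with $V$ the image of $x$, gives
\[
G(h):=\Psi_u(x(h))\prod_{l\ \text{active}}\delta_l(\alpha_l(h))=\sum_{\rho\in\mathcal{R}}\Psi_\rho(x(h))\prod_{l\ \text{active}}c_{\rho,l}(\alpha_l(h)).
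\]
The function $G$ is a product of non-zero analytic functions, one of which is $\m(Z',\cdot)$.

Suppose that a non-zero class $\tau$ lies in no $N_l$. Since the intersection form of $Z'$ is non-degenerate, there are classes $v_l$ with $v_l\cdot N_l=0$ and $\tau\cdot v_l=1$. Then $\alpha_l(v_l)=0$, so $c_{\rho,l}\circ\alpha_l$ is annihilated by $\partial_{v_l}$. Each $\Psi_\rho\circ x$ is a combination of exponentials of linear forms. The number of these exponentials is bounded independently of $Z'$, because the functions $\Psi_\rho$ are fixed. An exponential of a linear form is an eigenfunction of every $\partial_v$.

Hence $G$ has the form in Proposition~\ref{prop:order}, with $\ell(h)=\tau\cdot h$ and with $b,p,q$ bounded independently of $Z'$. Since $G\not\equiv0$, that proposition bounds $\ord_{Z'}(\tau)$ independently of $Z'$ and $\tau$. This proves (2). \qed

\section{Estimating the ranks of the subspaces}\label{sec:estimate}

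In this section we bound the dimensions of the subspaces in Theorem~\ref{thm:key} when they lie in a manifold homeomorphic to $C\#k\CPb$. Recall that $C$ is spin and has intersection form $-E_8\oplus3\langle0\rangle$. For other restrictions on semi-definite 4-manifolds bounded by $T^3$, or by the product of a circle and a surface, see Behrens and Golla \cite{BG}.

\begin{theorem}\label{thm:rank}
Let $X$ be a compact connected 4-manifold with $\partial X=T^3$, $H_1(X;\Z)=0$, and intersection form $-E_8\oplus k\langle-1\rangle\oplus3\langle0\rangle$. Then no embedding $S^1\times\mathcal{H}_3\to\Int X$ is injective on $H_2(\,\cdot\,;\R)$.
\end{theorem}

\begin{proof}
Suppose that $U\cong S^1\times\mathcal{H}_3$ is the image of such an embedding. Put $V=X-\Int U$ and $\Sigma=\partial\mathcal{H}_3$. The boundary of $V$ consists of $T^3$ and $S^1\times\Sigma$. We will close up $V$ to a definite manifold. Coefficients are real unless indicated.

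The intersection form of $U$ vanishes, and that of $X$ is semi-definite. So $H_2(U)$ pairs trivially with all of $H_2(X)$. Hence the last map in the exact sequence
\[
0=H^1(X)\to H^1(V)\xrightarrow{\ \delta\ }H^2(X,V)\cong H_2(U)\to H^2(X)
\]
is zero, and $\delta$ is an isomorphism of 3-dimensional spaces. The Poincar\'e dual of $y\in H^1(V)$ is a 3-chain in $V$. It shows that the dual of $y|_{T^3}$ is homologous in $X$ to $\pm\delta y$, which is non-zero in $H_2(X)$ if $y\neq0$. Therefore the restriction $H^1(V)\to H^1(T^3)$ is an isomorphism.

Let $y_1,y_2,y_3$ be a basis of $H^1(V)$. The product $y_1y_2y_3$ is non-zero on $T^3$, and it evaluates to zero on $\partial V$. So it is non-zero on $S^1\times\Sigma$. The three classes are therefore not all pulled back from $\Sigma$, which means that one of them is non-zero on the circle $S^1\times\{\mathrm{pt}\}$. The classes in $H^1(V)$ which vanish on this circle thus form a plane. Choose a primitive class $\mu\in H_1(T^3;\Z)$ on which this plane does not vanish, and put
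\[
\widehat V=(D^2\times\Sigma)\cup V\cup(T^2\times D^2),
\]
where the meridian of $T^2\times D^2$ is attached to $\mu$.

The group $H^1(\widehat V)$ consists of the classes in $H^1(V)$ which vanish on $S^1\times\{\mathrm{pt}\}$ and on $\mu$. So $b_1(\widehat V)=1$. Since $\chi(X)=12+k$ and $\chi(\Sigma)=-4$, we have $\chi(\widehat V)=8+k$, and hence $b_2(\widehat V)=8+k$. By Novikov additivity, the signature of $\widehat V$ is $-8-k$. Thus $\widehat V$ is negative definite.

The map $H_2(X;\Z)\to H_2(X,V;\Z)\cong\operatorname{Hom}(H_2(U;\Z),\Z)$ is given by intersection numbers, so it is zero. Hence every class in $H_2(X;\Z)$ comes from $V$, and the intersection form of $\widehat V$ contains $-E_8$. This contradicts Donaldson's theorem \cite{D}, which says that a definite intersection form of a closed smooth 4-manifold is diagonalizable over $\Z$, whatever the fundamental group.
\end{proof}

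\section{Examples}\label{sec:examples}

We now construct the exotic families and prove the main results. Let $K_s$ be the connected sum of $s$ figure-eight knots. Its Alexander polynomial $(-t+3-t^{-1})^s$ has a positive real root of multiplicity $s$. By Theorem~\ref{thm:torus}(1), performing knot surgeries with $K_s$ on disjoint homologically essential tori keeps a non-zero Seiberg--Witten function non-zero, and it makes the order of each of these tori at least $s$.

\subsection{The fiber complement}
Let $T^3\times[0,s+1]$ be a collar in $C$, with $\partial C=T^3\times\{s+1\}$. For $1\leq j\leq s$, let $T_j\subset T^3\times\{j\}$ be a linear torus dual to
\[
(1,j,j^2)\in\Z^3=H^1(T^3;\Z).
\]
These tori are disjoint, and any three of their classes are linearly independent in $H_2(T^3;\R)$. Let $C_s$ be the result of knot surgeries with $K_s$ on all the $T_j$. We identify $S^1\times(\text{meridian of }K_s)$ with the push-off of $T_j$ toward $T^3\times\{0\}$.

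\begin{lemma}\label{lem:homeo}
The manifold $C_s$ is orientation preserving homeomorphic to $C$.
\end{lemma}

\begin{proof}
Let $C^{(j)}$ be the part of $C_s$ bounded by $T^3\times\{j+\frac12\}$. We show by induction that it is simply connected, starting from $C^{(0)}\cong C$. The manifold $C^{(j)}$ is obtained from $C^{(j-1)}$, with a collar added, by knot surgery on $T_j$. So the fundamental group of the exterior of $T_j$ is normally generated by a meridian of $T_j$. The push-off of $T_j$ can be moved into $C^{(j-1)}$ within this exterior. Hence the factor $S^1$ and the meridian of $K_s$ are trivial in $\pi_1(C^{(j)})$. They normally generate $\pi_1(S^1\times E_{K_s})$, which contains the meridian of $T_j$. Thus $\pi_1(C^{(j)})=1$.

The degree one map $C_s\to C$ is the identity on the boundary and an isomorphism on homology. It therefore induces an isometry of the intersection forms which is compatible with the exact sequences of the pairs. The same spin structures on the boundary torus extend over $E_{K_s}$ and over $S^1\times D^2$. So $C_s$ is spin, and $C_s$ and $C$ induce the same spin structure on $T^3$. By Boyer \cite[Theorem 0.7 and Proposition 0.8]{B}, a homeomorphism between the connected boundaries of two simply connected compact smooth spin 4-manifolds extends to a homeomorphism if it is compatible with such an isometry and preserves the induced spin structures. The lemma follows.
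\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $X_s=C_s\#k\CPb$. It belongs to $\mathcal{S}(X)$ by Lemma~\ref{lem:homeo}. Let $Z_s=X_s\cup C$, with the gluing for which $C\cup C=E(2)$. Then $Z_s$ is simply connected, and it is obtained from $E(2)\#k\CPb$ by knot surgeries on $T_1,\dots,T_s$. The map $H_2(T^3;\R)\to H_2(Z_s;\R)$ is injective, since every loop in $T^3$ bounds on both sides. Hence $\m(Z_s,\cdot)\not\equiv0$, any three of the classes $[T_j]$ are linearly independent, and
\[
\ord_{Z_s}([T_j])\geq s\qquad(1\leq j\leq s).
\]

Suppose that a pair $(Z,W)$ generates some $X_s$. Then $Z$ is compact with boundary $T^3$. Let $m$ and $M$ be the integers given by Theorem~\ref{thm:key} for the pair $(Z\cup C,W)$. We show that $(Z,W)$ does not generate $X_s$ for $s>\max\{2m,M\}$.

Assume that it does. Every orientation preserving self-diffeomorphism of $\partial C$ extends over $C$ (\cite[Theorem 8.3.11]{GS}). So $Z_s$ is generated from $Z\cup C$ by twisting $W$, in such a way that the reglued $W$ lies in $\Int X_s$. Let $N_1,\dots,N_m$ be the subspaces of Theorem~\ref{thm:key}. If some $N_l$ had dimension at least three, then condition (1) would give a copy of $S^1\times\mathcal{H}_3$ in $\Int X_s$ whose second homology injects into that of $Z_s$, and hence into that of $X_s$. This is impossible by Theorem~\ref{thm:rank}. So each $N_l$ contains at most two of the classes $[T_j]$. By condition (2), every $[T_j]$ lies in some $N_l$. Thus $s\leq2m$, which is a contradiction.
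\end{proof}

\subsection{Elliptic surfaces}
We use the Kummer-type description of $E(n)$ (see \cite[Sections 3.2 and 7.3]{GS}). Let $\Sigma$ be a closed surface of genus $n-1$, and put $P=S^1\times\Sigma$. Let $\iota$ be the involution of $P$ given by a reflection of $S^1$ and a hyperelliptic involution of $\Sigma$. It has isolated fixed points, and it acts by $-1$ on $H_1(P;\Z)\cong\Z^{2n-1}$. A reflection of another circle, together with $\iota$, gives an involution of $S^1\times P$. Resolving the $8n$ singular points of the quotient gives $E(n)$.

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By general position, there is a link $L=\gamma_1\cup\dots\cup\gamma_s$ in $P$ with $L\cap\iota(L)=\emptyset$ and $[\gamma_j]=(1,j,\dots,j^{2n-2})$. The tori $S^1\times\gamma_j$ descend to disjoint tori $T_j\subset E(n)$ of square zero. Their classes in $H_2(S^1\times P;\R)$ are invariant under the involution, and the invariant part injects into the homology of the quotient. Hence any $2n-1$ of the classes $[T_j]$ are linearly independent.

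Let $E_s$ be the result of knot surgeries with $K_s$ on all the $T_j$, where the meridian of $K_s$ is identified with a circle $S^1\times\{\mathrm{pt}\}$. We check that $E_s$ is simply connected. Let $B\subset P$ be a small invariant ball around a fixed point. In the exterior of the tori, the circle $S^1\times\{\mathrm{pt}\}$ can be moved into the resolved quotient of $S^1\times B$. This quotient retracts to an interval, so its resolution is simply connected. Hence the meridians of the knots are trivial in $\pi_1(E_s)$. So are the knot groups, and therefore so are the meridians of the $T_j$. It follows that $\pi_1(E_s)$ is a quotient of $\pi_1(E(n))=1$.

By Freedman's theorem \cite{F}, the manifold $E_s\#k\CPb$ belongs to $\mathcal{S}(X)$. Its Seiberg--Witten function is non-zero, and each $[T_j]$ has order at least $s$. Suppose that a pair $(Z,W)$ with $\sr(\partial W)\leq2n-2$ generates it, and that $s\geq M$, where $m$ and $M$ are as in Theorem~\ref{thm:key}. Then every $[T_j]$ lies in one of $m$ subspaces, each of which contains at most $2n-2$ of these classes. Hence $s\leq(2n-2)m$. So the pair does not generate $E_s\#k\CPb$ for large $s$.
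\end{proof}

\subsection{The $K3$ surface}
The description above shows that $E(2)$ does contain a copy of $S^1\times\mathcal{H}_3$ whose second homology injects. So Theorem~\ref{thm:rank} has no direct analogue for $E(2)$. However, it would be enough to exclude such copies in one homological position.

\begin{proposition}\label{prop:K3}
Suppose that some 4-manifold pair generates $\mathcal{S}(E(2))$ by twisting. Then there is a closed 4-manifold with $b_1=0$, $b_2^+=1$ and $b_2^-=17$ which contains a surface $\Sigma$ of genus three and square zero, such that $[\Sigma]$ is not torsion and the intersection form of the complement of $\Sigma$ contains $-E_8\oplus-E_8$.
\end{proposition}

\begin{proof}
The manifolds $Z_s=C_s\cup C$ belong to $\mathcal{S}(E(2))$. For large $s$, one of the subspaces of Theorem~\ref{thm:key} contains three of the classes $[T_j]$. It is isotropic and $b_2^+(Z_s)=3$, so it equals the image of $H_2(T^3;\R)$. Let $V$ be the exterior of a copy of $S^1\times\mathcal{H}_3$ which carries it, and put $\Sigma=\partial\mathcal{H}_3$.

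We use the exact sequences in the proof of Theorem~\ref{thm:rank}. This time $H_2(S^1\times\mathcal{H}_3;\R)\to H^2(Z_s;\R)$ is injective, so $b_1(V)=0$. The copies of $-E_8$ in $C_s$ and in $C$ are orthogonal to $H_2(T^3;\R)$, so they come from $V$. The manifold $V\cup(D^2\times\Sigma)$ has $b_1=0$, Euler characteristic $20$ and signature $-16$. The class $[\Sigma]$ is not torsion, because a multiple of its meridian bounds in $V$.
\end{proof}

We do not decide here whether such a 4-manifold exists. If it does not, then Problem~\ref{prob} has a negative answer for the $K3$ surface with no condition on $W$.

\end{document}
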